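\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\langle #1 \rangle}
\newcommand{\dd}{\, {\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf\underline{#1}}\par\nopagebreak\smallskip}

\newcounter{num} \numberwithin{num}{section}
\newtheorem{theorem}[num]{Theorem}
\newtheorem{proposition}[num]{Proposition}
\newtheorem{lemma}[num]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[num]{Remark}
\numberwithin{equation}{section}

\title[The Landau-Coulomb equation near equilibrium]{A short proof of regularization and global well-posedness for the Landau-Coulomb equation near equilibrium}
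\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding, Gualdani and Loher proved that the homogeneous Landau-Coulomb equation is globally well-posed, with an explicit $L^p\to L^\infty$ smoothing rate, for data close to a Maxwellian in $L^p$, $p>3/2$. We give an elementary proof of their theorem. The smoothing rate comes from a single differential inequality for the part of the solution above a rising level. The decay of entropy and a time-uniform moment bound allow the same inequality to be used at every later time. The argument has no iteration over level sets, and it calls on neither a perturbative global theory nor the Fisher information. It also needs fewer moments, and propagates them for all time without loss.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\ge 0$ of a spatially uniform plasma evolves under Coulomb collisions according to the Landau equation
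\begin{equation}\label{eq:landau}
\partial_t f = \nabla\cdot\big(A[f]\nabla f - f\nabla a[f]\big), \qquad t>0,\quad v\in\R^3,
\end{equation}
whose coefficients are the convolutions
\begin{equation*}
A[f] = K * f, \qquad a[f] = \frac{1}{4\pi|\cdot|} * f, \qquad K(z) = \frac{\Pi(z)}{8\pi|z|}, \qquad \Pi(z) = \Id - \frac{z\otimes z}{|z|^2}.
\end{equation*}
Since $\nabla\cdot A[f] = \nabla a[f]$ and $-\Delta a[f] = f$, an equivalent form is
\begin{equation}\label{eq:nondiv}
\partial_t f = A[f]:\nabla^2 f + f^2 .
\end{equation}
To bound $f$, one has to control a quadratic source by a diffusion whose smallest eigenvalue decays like $|v|^{-3}$.

Global weak solutions go back to Villani \cite{Villani} and Desvillettes \cite{Desvillettes}, and Fournier \cite{Fournier} proved uniqueness in $L^1(0,T;L^\infty)$. Global regular solutions were first obtained near equilibrium, under smallness in weighted norms \cite{Guo,CM,KGH,DHJ}. In \cite{GGL}, Golding, Gualdani and Loher showed that smallness in an unweighted $L^p$ norm is enough, for any $p>3/2$. Their proof has four stages. They propagate $L^p$ smallness for a short time, convert it to $L^\infty$ smallness by a De Giorgi iteration, and convert that to smallness in a weighted $H^1$ space. All later times are then covered by the global existence theorem of Desvillettes, He and Jiang \cite{DHJ}.

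A second route opened when Guillen and Silvestre \cite{GS} discovered that the Fisher information is nonincreasing. Together with short-time theories such as \cite{GL}, this yields global smooth solutions for rough data of any size \cite{GGL2,DGGL,Ji,HJL}. A recent preprint of Xu \cite{Xu} gives a priori $L^\infty$ bounds on compact time intervals in terms of mass, energy and entropy alone. These results reach far beyond the perturbative regime. However, they rest on the analysis of the Fisher information, and the smoothing rates in \cite{GL,GGL2} are still obtained by iteration.

The aim of this paper is to prove the theorem of \cite{GGL} directly, without either body of theory. From the literature on \eqref{eq:landau} we take only two results, both of a kind already used in \cite{GGL}: local solvability for smooth data, with its continuation criterion, and Fournier's uniqueness theorem. Every a priori estimate on the nonlinear equation is proved here.

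We write $\brak{v} = (1+|v|^2)^{1/2}$ and $s_+=\max(s,0)$, and we use the norms
\begin{equation*}
\norm{f}_{L^1_m} = \int_{\R^3}\brak{v}^m|f|\dd v, \qquad \norm{f}_{H^k_m} = \big\|\brak{\cdot}^{m/2}f\big\|_{H^k}.
\end{equation*}
Equation \eqref{eq:landau} preserves mass, momentum and energy, and it is invariant under $f\mapsto \alpha f(\alpha t,\rho v+w)$ for $\alpha,\rho>0$ and $w\in\R^3$. As in \cite{GGL}, all initial data are therefore taken to be \emph{normalized}, meaning that
\begin{equation}\label{eq:normalization}
f\ge0,\qquad \int_{\R^3} f\dd v = 1, \qquad \int_{\R^3} vf\dd v = 0, \qquad \int_{\R^3}|v|^2f\dd v = 3.
\end{equation}
The normalized equilibrium is $\mu(v) = (2\pi)^{-3/2}e^{-|v|^2/2}$. Throughout the paper, $p$ and $m$ satisfy
\begin{equation}\label{eq:pm}
\frac32<p<\infty, \qquad m>\frac92\,\frac{p-1}{p-3/2},
\end{equation}
and we set
\begin{equation}\label{eq:exponents}
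\gamma = \frac{2(p-3/2)}{3m}\left[m-\frac92\,\frac{p-1}{p-3/2}\right], \qquad
\kappa = 1+\gamma = \frac{2p}{3}-\frac{3(p-1)}{m}, \qquad \beta = \frac23-\frac3m .
\end{equation}
Note that $m>9/2$, $\kappa>1$ and $\beta>0$.

\begin{theorem}\label{thm:main}
Let $p$ and $m$ satisfy \eqref{eq:pm} and let $M>0$. There are $\delta=\delta(p,m,M)>0$ and $C=C(p,m)$ with the following property. If $f_{in}$ is normalized and
\begin{equation*}
\norm{f_{in}}_{L^1_m}\le M, \qquad \int_{\R^3}|f_{in}-\mu|^p\dd v\le\delta,
\end{equation*}
then \eqref{eq:landau} has a unique global classical solution with initial datum $f_{in}$, and for every $t>0$,
\begin{equation}\label{eq:main}
\norm{f(t)}_{L^\infty}\le C\left(1+t^{-\frac1{1+\gamma}}\right), \qquad \norm{f(t)}_{L^1_m}\le C\norm{f_{in}}_{L^1_m}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{GGL}, with the same exponent $\gamma$. That theorem imposes further lower bounds on $m$, among them $m>55$, and lets both $\delta$ and $C$ depend on $M$ and on a bound for $\int f_{in}|\log f_{in}|\dd v$.

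The solution has the following properties, which include all those listed in \cite{GGL}:
\begin{itemize}
\item $f$, $\partial_tf$, $\nabla f$ and $\nabla^2f$ are continuous on $(0,\infty)\times\R^3$, where the equation holds pointwise;
\item $f\in C([0,\infty);L^1_2\cap L^p)\cap L^\infty(0,\infty;L^1_m)$, and $f\in L^1(0,T;L^\infty)$ for every $T>0$;
\item if $m\ge 11$, then $f\in L^\infty(t,\infty;H^1_2)$ for every $t>0$;
\item $f(0)=f_{in}$, and for all $0\le s\le t$ and $\varphi\in C^2_b(\R^3)$,
\begin{equation}\label{eq:weak}
\int_{\R^3}\big(f(t)-f(s)\big)\varphi\dd v = \int_s^t\int_{\R^3} f\big(A[f]:\nabla^2\varphi+2\nabla a[f]\cdot\nabla\varphi\big)\dd v\dd t'.
\end{equation}
\end{itemize}
Uniqueness holds among all nonnegative distributional solutions in $L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$.

The core of the theorem is the following statement about smooth data.

\begin{proposition}\label{prop:smooth}
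Let $p$ and $m$ satisfy \eqref{eq:pm} and let $M>0$. There are $\delta_1=\delta_1(p,m,M)>0$ and constants $\Lambda,C_1\ge1$, depending only on $p$ and $m$, such that every normalized $f_{in}\in C^\infty_c(\R^3)$ with $\norm{f_{in}}_{L^1_m}\le M$ and $\norm{f_{in}-\mu}_{L^p}^p\le\delta_1$ generates a global smooth solution. For all $t>0$, this solution satisfies
\begin{equation}\label{eq:smooth}
\norm{f(t)}_{L^\infty}\le B(t):=\max\big(t^{-1/\kappa},\Lambda\big), \qquad \norm{f(t)}_{L^1_m}\le C_1\norm{f_{in}}_{L^1_m}, \qquad A[f(t)]\ge c_0\brak{v}^{-3}\Id,
\end{equation}
where $c_0>0$ is universal.
\end{proposition}

We prove it by showing that $\norm{f(t)}_{L^\infty}$ can never touch $B(t)$. There are three ingredients.

First, the relative entropy dominates the mass of $(f-1)_+$, so this mass stays small forever. At any time when $f$ is bounded, $(f-1)_+$ is thus small in $L^p$, and a short-time smoothing estimate can be started afresh. This takes the place of \cite{DHJ}. Small relative entropy was used to extend local $L^\infty$ bounds for the Boltzmann equation by Guo \cite{GuoBounded}, and it is also part of the functional in \cite{DHJ}.

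Second, restarting with the same constants requires a moment bound that is uniform in time. The usual approach interpolates slowly growing high moments against a rate of convergence to equilibrium, and it loses moments \cite{CDH,DHJ}. We test the equation with one time-dependent weight instead. The idea is akin to the time-dependent Lyapunov functions used for subgeometrically ergodic Markov processes \cite{DFG}.

Third, we obtain the smoothing estimate by truncating $f$ at a level $\ell(t)$ that rises in time. The motion of the level acts as an absorption term, which drives $\int(f-\ell)_+^p\dd v$ to zero in finite time. This is the energy method for extinction under strong absorption \cite{ADS}, applied to De Giorgi's truncations. Tilli \cite{Tilli} replaced De Giorgi's iteration by a differential inequality for elliptic equations. Kassmann and Weidner \cite{KW} used moving levels, inside an iteration, to absorb terms that are integrable in time. The interpolation that handles the weight $\brak{v}^{-3}$ is a variant of the one in \cite{GGL}, which follows \cite{ABDL}.

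Section \ref{sec:prelims} states the quoted results and proves two elementary lemmas, including the entropy bound. Sections \ref{sec:moments} and \ref{sec:smoothing} contain the moment and smoothing estimates. Section \ref{sec:smooth} combines them to prove Proposition \ref{prop:smooth}, and Section \ref{sec:rough} passes to rough data.

\section{Preliminaries}\label{sec:prelims}

Integrals without a domain are taken over $\R^3$. We abbreviate $A=A[f]$, $a=a[f]$ and
\begin{equation*}
N(t) = \norm{f(t)}_{L^\infty}.
\end{equation*}
Splitting a convolution at radius $\rho$ gives $\big\||\cdot|^{-j}*u\big\|_{L^\infty}\le C\rho^{3-j}\norm{u}_{L^\infty}+\rho^{-j}\norm{u}_{L^1}$ for $j=1,2$. Optimizing in $\rho$,
\begin{equation}\label{eq:potential}
\big\||\cdot|^{-j}*u\big\|_{L^\infty}\le C\norm{u}_{L^1}^{1-j/3}\norm{u}_{L^\infty}^{j/3}, \qquad j=1,2.
\end{equation}
In particular, $|A|\le CN^{1/3}$ and $|\nabla A|+|\nabla a|\le CN^{2/3}$ when $f$ has unit mass.

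\subsection{Known results}

The first is the local theory of Henderson, Snelson and Tarfulea, specialized to smooth, compactly supported data that do not depend on position.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3--1.5]{HST}}]\label{thm:local}
Let $f_{in}\in C^\infty_c(\R^3)$ be normalized. There are $T^*\in(0,\infty]$ and a solution $f$ of \eqref{eq:landau} with $f(0)=f_{in}$ that belongs to $C([0,T^*);H^4_k)$ for every $k$. For $t>0$ it is smooth and positive, and its Schwartz seminorms in $v$ are locally bounded on $(0,T^*)$. If
\begin{equation*}
\sup_{0\le t<T^*}\big(\norm{f(t)}_{L^\infty}+\norm{f(t)}_{L^1_k}\big)<\infty \quad\text{for some } k>9/2,
\end{equation*}
then $T^*=\infty$.
\end{theorem}

We call these solutions \emph{regular}. A regular solution satisfies \eqref{eq:normalization} at all times, its entropy $\int f\log f\dd v$ is nonincreasing, and $N$ is continuous on $[0,T^*)$.

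\begin{theorem}[{\cite[Theorem 2]{Fournier}}]\label{thm:unique}
Let $f_{in}$ be normalized and $T>0$. At most one nonnegative $f\in L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ satisfies \eqref{eq:weak} on $[0,T]$ with $f(0)=f_{in}$.
\end{theorem}

In this class, $A$ and $\nabla a$ belong to $L^1(0,T;L^\infty)$ by \eqref{eq:potential}. Cutting off and mollifying test functions then shows that \eqref{eq:weak} is equivalent to the distributional form of the Cauchy problem, up to changing $f$ on a null set of times.

For the passage to rough data, we also need the interior $L^q$ and Schauder estimates for linear equations \cite[Chapters IV and VII]{Lieberman}. Suppose that $u$ is smooth and $\partial_tu=\mathsf A:\nabla^2u+F$ in a cylinder, where $\mathsf A$ is uniformly elliptic and H\"older continuous. On any compactly contained cylinder, a H\"older norm of $u$ is then controlled by $\sup|u|+\sup|F|$, and H\"older norms of $\partial_tu$, $\nabla u$ and $\nabla^2u$ are controlled by $\sup|u|$ and a H\"older norm of $F$. The constants depend only on the cylinders, the exponents, and the ellipticity and H\"older norm of $\mathsf A$.

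\subsection{Two elementary lemmas}

The first lemma is the only place where the entropy is used.

\begin{lemma}\label{lem:entropy}
For every $\eta>0$ there is $\delta_0=\delta_0(p,\eta)>0$ such that each regular solution with $\norm{f_{in}-\mu}_{L^p}^p\le\delta_0$ satisfies
\begin{equation*}
\int (f(t)-1)_+\dd v\le\eta \qquad\text{for all } 0\le t<T^*.
\end{equation*}
\end{lemma}

\begin{proof}
The function $f\log(f/\mu)-f+\mu$ is nonnegative. Where $f>1$ it is at least $f$, because $\mu<e^{-2}$. Moreover, $\int f\log\mu\dd v=\int\mu\log\mu\dd v$ by \eqref{eq:normalization}. The decay of entropy and the inequality $\log s\le(s^\nu-1)/\nu$ for $\nu>0$ therefore give
\begin{equation*}
\int (f(t)-1)_+\dd v\le\int f(t)\log f(t)\dd v-\int\mu\log\mu\dd v\le\frac1\nu\left(\int f_{in}^{1+\nu}\dd v-1\right)-\int\mu\log\mu\dd v.
\end{equation*}
With $\mu$ in place of $f_{in}$, the right side tends to $0$ as $\nu\to0$. Fix $\nu\in(0,p-1)$ for which it is at most $\eta/2$. Since $\norm{f_{in}-\mu}_{L^1}\le2$, interpolation makes $\norm{f_{in}-\mu}_{L^{1+\nu}}$ as small as we wish when $\delta_0$ is small. The right side is then at most $\eta$.
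\end{proof}

The second is the classical ellipticity bound (see \cite{DV,Silvestre}), in a form adapted to Lemma \ref{lem:entropy}.

\begin{lemma}\label{lem:elliptic}
If $f$ is normalized and $\int(f-1)_+\dd v\le 1/5$, then $A[f]\ge c_0\brak{v}^{-3}\Id$ for a universal $c_0>0$.
\end{lemma}

\begin{proof}
Fix $v$ and a unit vector $e$, and let $d(w)$ be the distance from $w$ to the line $v+\R e$. By Chebyshev's inequality,
\begin{equation}\label{eq:core}
\int_{|w|\le3}f(w)\dd w\ge\frac23.
\end{equation}
The set $\{|w|\le3,\ d(w)\le 1/10\}$ has volume at most $6\pi/100<1/5$, so it carries mass at most $2/5$. The rest of the ball carries mass at least $1/4$. Hence
\begin{equation*}
8\pi A[f](v)e\cdot e=\int\frac{d(w)^2}{|v-w|^3}f(w)\dd w\ge\frac{1}{400\,(|v|+3)^3}. \qedhere
\end{equation*}
\end{proof}

\section{Uniform-in-Time Propagation of \texorpdfstring{$L^1$}{L1} Moments}\label{sec:moments}

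Friction against the bulk of the distribution damps moments at the rate $\brak{v}^{-3}$. When $f$ is bounded, diffusion produces them at the smaller rate $\brak{v}^{-10/3}$. Net production is thus confined to a fixed ball, and we choose a weight that makes its contribution integrable in time.

\begin{lemma}\label{lem:moments}
Let $\Lambda\ge1$, let $f$ be a regular solution, and let $T<T^*$. If $\int_0^T(N(t)-\Lambda)_+\dd t\le1$, then
\begin{equation*}
\norm{f(T)}_{L^1_m}\le C_1\norm{f_{in}}_{L^1_m},
\end{equation*}
where $C_1=C_1(m,\Lambda)$ does not depend on $T$.
\end{lemma}

\begin{proof}
Write $r=\brak v$ and $x=r^2$. For $\tau\ge0$, consider the weight
\begin{equation*}
\varphi(v)=\Phi(x)=\frac{r^{m+6}}{(r^3+\tau)^2}.
\end{equation*}
With $\theta=\tau/(r^3+\tau)\in[0,1]$ and $q=m/2+3\theta$, differentiation in $x$ gives
\begin{equation*}
x\Phi'=q\,\Phi, \qquad x^2\Phi''=\Big(q(q-1)-\tfrac92\theta(1-\theta)\Big)\Phi .
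\end{equation*}
Since $m\ge4$, we have $q(q-2)\ge6\theta$. Therefore, uniformly in $\tau$,
\begin{equation}\label{eq:Phi}
\Phi\le x\Phi'\le x^2\Phi''\le(m/2+3)^2\,\Phi .
\end{equation}
In particular, both $\Phi'$ and $\Phi'/x$ are nondecreasing.

Put $z=v-v_*$, $f_*=f(v_*)$ and $x_*=\brak{v_*}^2$. As $\nabla\varphi=2\Phi'v$ and $\nabla^2\varphi=2\Phi'\Id+4\Phi''v\otimes v$, integrating by parts as in \eqref{eq:weak} yields
\begin{equation*}
4\pi\int\varphi\,\partial_tf\dd v=\iint ff_*\left(2\Phi''(x)\frac{|\Pi(z)v|^2}{|z|}+2\Phi'(x)\frac{|z|^2-2z\cdot v}{|z|^3}\right)\dd v_*\dd v .
\end{equation*}
We have $|z|^2-2z\cdot v=x_*-x$. Symmetrizing the second term, we find that the right side equals $I_1-I_2$, where
\begin{equation*}
I_1=2\iint ff_*\,\Phi''(x)\frac{|\Pi(z)v|^2}{|z|}\dd v_*\dd v, \qquad
I_2=\iint ff_*\frac{\big(\Phi'(x)-\Phi'(x_*)\big)(x-x_*)}{|z|^3}\dd v_*\dd v .
\end{equation*}

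To bound $I_1$, note that $\Pi(z)v=\Pi(z)v_*$, so $|\Pi(z)v|\le\min(|v|,|v_*|)$. For fixed $v$, the function $u(v_*)=f_*\min(|v|,|v_*|)^2$ satisfies $\norm{u}_{L^1}\le3$ and $\norm{u}_{L^\infty}\le Nr^2$. By \eqref{eq:potential} and \eqref{eq:Phi},
\begin{equation*}
I_1\le C\int f\,\Phi''(x)\,(Nr^2)^{1/3}\dd v\le CN^{1/3}\int f\varphi\,r^{-10/3}\dd v .
\end{equation*}

The integrand of $I_2$ is nonnegative, so we may keep only the region $r\ge5$, $|v_*|\le3$. There $|z|\le2r$ and $x_*\le x/2$, whence $\Phi'(x_*)\le\Phi'(x)/2$. By \eqref{eq:core} and \eqref{eq:Phi},
\begin{equation*}
I_2\ge\frac23\int_{r\ge5}f\,\frac{x\Phi'(x)}{32\,r^3}\dd v\ge\frac1{48}\int_{r\ge5}f\varphi\,r^{-3}\dd v .
\end{equation*}
For $r\le5$ we have $r^{-3}\le2r^{-10/3}$. Thus, with $b=1/(576\pi)$ and $C=C(m)$,
\begin{equation}\label{eq:drift}
\int\varphi\,\partial_tf\dd v\le\int f\varphi\Big(-3b\,r^{-3}+C\big(1+N^{1/3}\big)r^{-10/3}\Big)\dd v .
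\end{equation}

Now let $\tau=b(T-t)$ and $X(t)=\int f\varphi\dd v$. Then $\partial_t\varphi\le2b\,r^{-3}\varphi$. Using also $1+N^{1/3}\le2\Lambda+(N-\Lambda)_+$, we deduce from \eqref{eq:drift} that
\begin{equation*}
X'\le\int f\varphi\Big(-b\,r^{-3}+2C\Lambda\,r^{-10/3}\Big)\dd v+C(N-\Lambda)_+X .
\end{equation*}
The bracket is at most $2C\Lambda$, and it is negative for $r>R:=(2C\Lambda/b)^3$. For $r\le R$ we have $\varphi\le R^{m+6}(1+\tau)^{-2}$. Since $f$ has unit mass,
\begin{equation*}
X'\le\frac{2C\Lambda R^{m+6}}{\big(1+b(T-t)\big)^2}+C(N-\Lambda)_+X .
\end{equation*}
Gr\"onwall's lemma gives $X(T)\le e^C\big(X(0)+2C\Lambda R^{m+6}/b\big)$. This proves the claim, because $X(T)=\norm{f(T)}_{L^1_m}$ and $\max(1,X(0))\le\norm{f_{in}}_{L^1_m}$.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L infinity} Regularization by a Rising Level}\label{sec:smoothing}

We work on a time interval over which $N$ has integral at most $1$, so that the source $f^2\le Nf$ may be treated as a linear term. In Section \ref{sec:smooth}, this hypothesis will follow from $N\le B$ and $\kappa>1$.

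\begin{proposition}\label{prop:smoothing}
Let $f$ be a regular solution, and let $s\ge0$ and $0<\tau\le1$ satisfy $s+\tau<T^*$. Suppose that on $[s,s+\tau]$,
\begin{equation*}
A[f]\ge c_0\brak v^{-3}\Id, \qquad \norm{f(t)}_{L^1_m}\le\overline M, \qquad\text{and}\qquad \int_s^{s+\tau}N(t)\dd t\le1 .
\end{equation*}
Then there is $C_2=C_2(p,m,\overline M)$ such that
\begin{equation*}
N(s+\tau)\le3+C_2\bigg(\frac{y_0^{\beta}}{\tau}\bigg)^{1/\kappa}, \qquad\text{where}\quad y_0=\int(f(s)-1)_+^p\dd v .
\end{equation*}
\end{proposition}

\begin{proof}
Shift time so that $s=0$. The constants $c,C>0$ below depend only on $p$, $m$ and $\overline M$. Given $\lambda>0$, define the level $\ell(t)$ by
\begin{equation}\label{eq:level}
\ell'=N\ell+\lambda, \quad \ell(0)=1, \qquad\text{so that}\qquad 1\le\ell(t)\le e(1+\lambda\tau)\quad\text{on } [0,\tau].
\end{equation}
Set $g=(f-\ell)_+$ and
\begin{equation*}
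y=\int g^p\dd v, \qquad Z=\int g^{p-1}\dd v, \qquad S=\left(\int\brak v^{-9}g^{3p}\dd v\right)^{1/3}.
\end{equation*}
Then $y(0)=y_0$. We will show that $y(\tau)=0$ once $\lambda$ is large enough.

\step{Step 1: Energy estimate}

Write the equation as $\partial_tf=\nabla\cdot(A\nabla f)-\nabla a\cdot\nabla f+f^2$ and multiply by $pg^{p-1}$. The drift contributes $-\int\nabla a\cdot\nabla g^p\dd v=-\int fg^p\dd v$, and $f^2=fg+f\ell$ wherever $g>0$. Hence
\begin{equation}\label{eq:energy}
y'+\frac{4(p-1)}p\int A\nabla g^{p/2}\cdot\nabla g^{p/2}\dd v=(p-1)\int fg^p\dd v+p\int(f\ell-\ell')g^{p-1}\dd v .
\end{equation}
When $p<2$, we integrate the diffusion term by parts against the Lipschitz function $(g+h)^{p-1}-h^{p-1}$ and let $h\downarrow0$. Monotone convergence then gives \eqref{eq:energy}, and also $g^{p/2}\in H^1$, as $g$ has compact support.

By \eqref{eq:level}, the right side of \eqref{eq:energy} is at most $(p-1)Ny-p\lambda Z$. The ordinary Sobolev inequality, applied to $\brak v^{-3/2}g^{p/2}$, gives
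\begin{equation*}
S\le C\int\brak v^{-3}|\nabla g^{p/2}|^2\dd v+Cy .
\end{equation*}
Together with the lower bound on $A$, these facts yield
\begin{equation}\label{eq:ode}
y'\le C(1+N)y-c(\lambda Z+S).
\end{equation}

\step{Step 2: Interpolation}

By \eqref{eq:exponents}, we have $\kappa+\frac13+\frac3m=1+\kappa-\beta$ and the pointwise identity
\begin{equation*}
\big(g^p\big)^{1+\kappa-\beta}=\big(g^{p-1}\big)^{\kappa}\,\big(\brak v^{-9}g^{3p}\big)^{1/3}\,\big(\brak v^mg\big)^{3/m}.
\end{equation*}
H\"older's inequality therefore gives $y^{1+\kappa-\beta}\le Z^\kappa S\,\overline M^{3/m}$, and so
\begin{equation}\label{eq:holder}
(\lambda Z+S)^{1+\kappa}\ge(\lambda Z)^\kappa S\ge c\,\lambda^\kappa y^{1+\kappa-\beta}.
\end{equation}

\step{Step 3: Extinction}

Let $\sigma=\beta/(1+\kappa)\in(0,1)$ and $Y(t)=y(t)\exp\big(-C\int_0^t(1+N)\big)$, with $C$ from \eqref{eq:ode}. On $[0,\tau]$, the exponential lies between $e^{-2C}$ and $1$. Thus \eqref{eq:ode} and \eqref{eq:holder} imply
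\begin{equation*}
Y'\le-c\,\lambda^{\frac\kappa{1+\kappa}}\,Y^{1-\sigma}.
\end{equation*}
If $Y(\tau)>0$, then $Y$ is positive on all of $[0,\tau]$, and integration gives
\begin{equation*}
0<Y(\tau)^\sigma\le y_0^\sigma-c\,\sigma\lambda^{\frac\kappa{1+\kappa}}\tau, \qquad\text{whence}\qquad(\lambda\tau)^\kappa<C\,\frac{y_0^\beta}{\tau}.
\end{equation*}
Consequently, $y(\tau)=0$ for every $\lambda>0$ with $(\lambda\tau)^\kappa\ge Cy_0^\beta/\tau$. For such $\lambda$ we have $N(\tau)\le\ell(\tau)\le e(1+\lambda\tau)$. Taking the infimum over these $\lambda$ completes the proof.
\end{proof}

\section{Global Solutions for Smooth Initial Data}\label{sec:smooth}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We first fix the constants and then run a continuity argument.

\step{Step 1: Choice of constants}

Since $\kappa>1$, there is $t_0=t_0(p,m)\in(0,1)$ such that
\begin{equation*}
\int_0^{t_0}t^{-1/\kappa}\dd t\le1 \qquad\text{and}\qquad \Lambda:=t_0^{-1/\kappa}\ge12 .
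\end{equation*}
Then $B(t)=\min(t,t_0)^{-1/\kappa}$ is nonincreasing. Its integral over any interval of length at most $t_0$ is at most $1$, and $\int_0^\infty(B-\Lambda)_+\dd t\le1$. Take $C_1=C_1(m,\Lambda)$ from Lemma \ref{lem:moments}, and take $C_2$ from Proposition \ref{prop:smoothing} with $\overline M=C_1M$. Define $\eps$, $\eta$ and $\delta_1$, in this order, by
\begin{equation*}
C_2\big(2\eps^\beta\big)^{1/\kappa}=\frac14, \qquad \eta=\min\left(\frac15,\frac{\eps}{(2\Lambda)^{p-1}}\right), \qquad \delta_1=\min\big(\eps,\delta_0(p,\eta)\big).
\end{equation*}
Let $f$ be the regular solution with datum $f_{in}$. By Lemmas \ref{lem:entropy} and \ref{lem:elliptic}, on all of $[0,T^*)$,
\begin{equation*}
\int(f-1)_+\dd v\le\eta \qquad\text{and}\qquad A[f]\ge c_0\brak v^{-3}\Id .
\end{equation*}

\step{Step 2: The bound is never attained}

Since $N$ is continuous at $0$, we have $N<B$ for small $t>0$. Suppose there is a first time $T\in(0,T^*)$ with $N(T)=B(T)$. Lemma \ref{lem:moments} gives $\norm{f(t)}_{L^1_m}\le\overline M$ for $t\le T$. We choose a starting time $s$ as follows.
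\begin{itemize}
\item If $T\le t_0$, let $s=0$. Since $\mu\le1$, we have $\int(f(s)-1)_+^p\dd v\le\norm{f_{in}-\mu}_{L^p}^p\le\eps$.
\item If $T>t_0$, let $s=T-t_0/2$. Then $N(s)\le B(t_0/2)\le2\Lambda$, so $\int(f(s)-1)_+^p\dd v\le(2\Lambda)^{p-1}\eta\le\eps$.
\end{itemize}
In both cases, $\tau=T-s$ satisfies $\frac12\min(T,t_0)\le\tau\le t_0$, and $\int_s^TN\dd t\le\int_s^TB\dd t\le1$. Proposition \ref{prop:smoothing} gives
\begin{equation*}
N(T)\le3+C_2\big(2\eps^\beta\big)^{1/\kappa}B(T)\le\frac\Lambda4+\frac{B(T)}4\le\frac{B(T)}2,
\end{equation*}
which is a contradiction.

Hence $N<B$ on $(0,T^*)$, and Lemma \ref{lem:moments} gives the moment bound in \eqref{eq:smooth} on the same interval. In particular, $N$ and $\norm{f}_{L^1_m}$ are bounded on $[0,T^*)$. Since $m>9/2$, Theorem \ref{thm:local} shows that $T^*=\infty$.
\end{proof}

\section{Global Solutions for Rough Initial Data: Proof of Theorem \ref{thm:main}}\label{sec:rough}

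What remains is an approximation argument. Its outline, and the treatment of the initial time, follow \cite[Section 6]{GGL}.

\step{Step 1: Approximation}

Set $\delta=\frac12\delta_1(p,m,2M)$ and let $f_{in}$ be as in the theorem. Cutting off and mollifying gives nonnegative $u_n\in C^\infty_c$ that converge to $f_{in}$ in $L^1_m\cap L^p$. Their mass, momentum and energy converge as well. Hence there are $(\alpha_n,\rho_n,w_n)\to(1,1,0)$ for which $f_{in}^n(v)=\alpha_nu_n(\rho_nv+w_n)$ is normalized, and still $f_{in}^n\to f_{in}$ in $L^1_m\cap L^p$.

For large $n$, Proposition \ref{prop:smooth} applies with $2M$ in place of $M$. It provides global regular solutions $f_n$ that satisfy \eqref{eq:weak} and \eqref{eq:smooth}. By \eqref{eq:potential},
\begin{equation}\label{eq:coefficients}
f_n+|A[f_n]|+|\nabla A[f_n]|+|\nabla a[f_n]|\le CB(t).
\end{equation}
All constants in this section are independent of $n$.

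\step{Step 2: Convergence to a classical solution}

Fix $t_1>0$. By \eqref{eq:coefficients}, the matrices $A[f_n]$ are uniformly Lipschitz in $v$ for $t\ge t_1$. They are also uniformly H\"older continuous in time. To see this, let $0<\rho\le1$ and cut off the singularity of $K$ at scale $\rho$. This gives a kernel $K_\rho$ with $\norm{K-K_\rho}_{L^1}\le C\rho^2$ and $\norm{K_\rho}_{C^2_b}\le C\rho^{-3}$. Using the entries of $K_\rho(v-\cdot)$ as test functions in \eqref{eq:weak}, we obtain
\begin{equation*}
\norm{A[f_n(t)]-A[f_n(s)]}_{L^\infty}\le C(t_1)\big(\rho^2+\rho^{-3}|t-s|\big) \qquad\text{for } s,t\ge t_1.
\end{equation*}
For $|t-s|\le1$, the choice $\rho=|t-s|^{1/5}$ bounds this by $C(t_1)|t-s|^{2/5}$.

By \eqref{eq:smooth}, the matrices $A[f_n]$ are uniformly elliptic on compact sets. We may thus apply the linear estimates of Section \ref{sec:prelims} to \eqref{eq:nondiv}, with $F=f_n^2$. They give local H\"older bounds first for $f_n$, hence for $F$, and then for $\partial_tf_n$, $\nabla f_n$ and $\nabla^2f_n$. Along a subsequence, $f_n$ and these derivatives converge locally uniformly on $(0,\infty)\times\R^3$. The limit $f$ is nonnegative, and it satisfies \eqref{eq:main} by \eqref{eq:smooth} and Fatou's lemma.

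The bounds in $L^1_m$ and $L^\infty$ upgrade this to convergence in $L^1_2\cap L^p$, locally uniformly in $t>0$. By \eqref{eq:potential}, $A[f_n]\to A[f]$ and $\nabla a[f_n]\to\nabla a[f]$ uniformly in $v$ for each $t>0$. Therefore $f\in C((0,\infty);L^1_2\cap L^p)$ is a normalized classical solution. Set $f(0)=f_{in}$. Since $B$ is integrable near $0$, \eqref{eq:coefficients} and dominated convergence give \eqref{eq:weak} for all $0\le s\le t$.

\step{Step 3: The initial time and uniqueness}

The computation \eqref{eq:energy}, applied to $f_n$ with $\ell\equiv0$, gives $\frac{\rm d}{{\rm d}t}\norm{f_n}_{L^p}^p\le(p-1)B\norm{f_n}_{L^p}^p$. Integrating and passing to the limit,
\begin{equation*}
\norm{f(t)}_{L^p}\le\norm{f_{in}}_{L^p}\exp\left(\int_0^tB(s)\dd s\right).
\end{equation*}
By \eqref{eq:weak}, $f(t)\to f_{in}$ in distributions as $t\to0$. The last inequality shows that the convergence is weak in $L^p$ and that $\limsup_{t\to0}\norm{f(t)}_{L^p}\le\norm{f_{in}}_{L^p}$. By uniform convexity, the convergence is strong in $L^p$. The moment bound then gives convergence in $L^1_2$.

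Finally, $f\in L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ for every $T>0$, so uniqueness follows from Theorem \ref{thm:unique}.

\step{Step 4: Weighted $H^1$ regularity}

Only the $H^1_2$ bound for $m\ge11$ is left; it played no part in the construction. Fix $t_1>0$ and allow constants to depend on $t_1$ and $M$. By \eqref{eq:nondiv} and \eqref{eq:coefficients}, both $u=f_n$ and $u=\nabla f_n$ satisfy
\begin{equation*}
\big|\partial_tu-A[f_n]:\nabla^2u\big|\le C\big(|u|+|\nabla u|\big) \qquad\text{for } t\ge t_1 .
\end{equation*}
Multiply by $\brak v^ku$ and integrate by parts. Apart from the coercive term, every term is bounded by $C\int\brak v^k|u|(|u|+|\nabla u|)\dd v$. The lower bound on $A[f_n]$ and Young's inequality give
\begin{equation}\label{eq:H1}
\frac{\rm d}{{\rm d}t}\int\brak v^k|u|^2\dd v+c_0\int\brak v^{k-3}|\nabla u|^2\dd v\le C\int\brak v^{k+3}|u|^2\dd v .
\end{equation}
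First take $u=f_n$ and $k=8$. Since $\int\brak v^{11}f_n^2\dd v\le B(t_1)\norm{f_n}_{L^1_m}\le C$, we obtain
\begin{equation*}
\int_{t-t_1}^{t}\int\brak v^5|\nabla f_n|^2\dd v\dd s\le C \qquad\text{for all } t\ge2t_1 .
\end{equation*}
Next take $u=\nabla f_n$ and $k=2$. Integrating \eqref{eq:H1} from $s$ to $t$ and averaging over $s\in(t-t_1,t)$ yields $\int\brak v^2|\nabla f_n(t)|^2\dd v\le C$ for all $t\ge2t_1$. By Fatou's lemma, $f\in L^\infty(2t_1,\infty;H^1_2)$. As $t_1>0$ was arbitrary, the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
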